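# The universality class of the Rosenzweig–Porter level compressibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** At the scale of the Thouless energy, the level compressibility of the Rosenzweig–Porter (RP) model follows a scaling function $\chi_T$. Replica and cavity calculations give the same function for Wishart, Wigner and orthogonally invariant hopping matrices, and it has been conjectured to hold whenever the eigenstates are fractal. We prove a formula that requires no randomness in the hopping. It applies to every weak Hermitian hopping matrix, dense or sparse, whose individual elements are small compared with the Thouless energy. The compressibility is the average of $\chi_T(E/\Gamma_i)$ over the golden-rule widths $\Gamma_i$ of the sites, and the number of levels is asymptotically Gaussian. This average reduces to $\chi_T$ if and only if the widths are asymptotically equal. As a result, we prove the prediction for the Wishart–RP ensemble, extend it to Wishart matrices of low rank, and show that fractality is neither sufficient nor necessary for $\chi_T$. For smoothed windows, we also obtain $\chi_T$ in the quantum random energy model at weak field.

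## 1. Introduction

Random matrices describe the spectra of chaotic quantum systems, and their deformations offer tractable pictures of how chaos is lost. A standard example is the Rosenzweig–Porter (RP) ensemble [1, 2], in which independent site energies are coupled by a weak Gaussian matrix. Between its localized and ergodic phases lies a fractal phase. There, levels hybridize within mini-bands whose width, the Thouless energy $E_T$, is far above the level spacing and far below the bandwidth.

The mini-bands are visible in the level compressibility $\chi$, the variance of the number of levels in a window divided by its mean. For a window of half-width $E=yE_T$, Venturelli, Cugliandolo, Schehr and Tarzia [3] found by the replica method that $\chi$ tends to

$$
\chi_T(y)=\frac{2y\arctan y-\ln(1+y^2)}{\pi y}=\frac2\pi\int_0^1\arctan(uy)\,du . \tag{1}
$$

Delapalme *et al.* [4] obtained the same function for the Wishart–RP (WRP) ensemble. They conjectured that it holds in all models with a fractal, rather than multifractal, intermediate phase. They also asked about Wishart matrices of low rank and about the quantum random energy model (QREM).

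The most general result so far is that of Ref. [5], which derives the full counting statistics by replicas for Wigner and orthogonally invariant hopping. That work also reports a different, slower crossover in simulations of the QREM, and asks which models violate Eq. (1). Heavy-tailed hopping was treated by cavity and supersymmetric methods in Refs. [6, 7], where averages over random local widths appear.

The closest rigorous result is due to Duits and Johansson [8]. For GUE hopping and semicircle-distributed site energies, they proved a central limit theorem for smooth test functions at the Thouless scale. Their variance, formally evaluated on an interval, gives Eq. (1). Resolvents and eigenvectors have been controlled for Gaussian and Wigner hopping in Refs. [9–11]. All of these analytical results rely on the randomness of the hopping matrix.

In this paper we fix the hopping matrix and average only over the site energies. We show that the level count fluctuates, to leading order, like an explicit sum of independent variables, one per site. This identifies the property of the hopping on which Eq. (1) depends, and gives the function that replaces it when that property fails.

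Section 2 defines the model and states the results. In Sec. 3 we determine the self-energy, and in Sec. 4 the level compressibility. Random hopping is treated in Sec. 5, the limits of universality in Sec. 6, and the QREM in Sec. 7. We conclude in Sec. 8.

## 2. The Rosenzweig–Porter model with arbitrary hopping

We consider the $N\times N$ matrix

$$
H=A+B, \tag{2}
$$

where $B$ is Hermitian and, unless stated otherwise, deterministic. The matrix $A=\mathrm{diag}(a_i)$ has i.i.d. entries with a fixed density $p_a$ such that

$$
p_a(a)\le \frac{K}{1+a^2},\qquad p_a \text{ is Lipschitz near }0,\qquad p_0\equiv p_a(0)>0 . \tag{3}
$$

Here $K$ is a constant. The Gaussian, Cauchy and box distributions all qualify. By the Plemelj–Privalov theorem, the Stieltjes transform $\int p_a(a)\,da/(\omega-a)$ has a limit $g_0$ as $\omega\to0$ in the upper half-plane, and $\operatorname{Im}g_0=-\pi p_0$.

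Let $I_N$ be the number of eigenvalues of $H$ in $[E_0-E,E_0+E]$, where $E_0\to0$ as $N\to\infty$, and let $\chi(E)=\operatorname{Var}I_N/\langle I_N\rangle$. Fermi's golden rule assigns to site $i$ the half-width

$$
\Gamma_i=\pi p_0s_i,\qquad s_i=\sum_{j\ne i}|B_{ij}|^2 . \tag{4}
$$

We denote by $\mathcal B_N$ the convex set of Hermitian matrices with

$$
\max_i s_i\le KE,\qquad \max_{i\neq j}|B_{ij}|\le\beta,\qquad \|B\|\le b, \tag{5}
$$

where $\|\cdot\|$ is the operator norm and the sequences $E,\beta,b$ satisfy

$$
NE\to\infty,\qquad \beta/E\to0,\qquad (b+E)\ln^3N\to0 . \tag{6}
$$

Thus the window is at least comparable to the widths, no single matrix element is as large as the window, and the hopping is weak compared with the bandwidth. In the usual RP model $|B_{ij}|^2\sim t/N$, $\|B\|\sim\sqrt t$ and $E\sim t$. Up to logarithms, Eq. (6) then reads $1/N\ll t\ll1$, which is the entire fractal phase.

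### 2.1. Summary of the main results

Let $f_0$ be the indicator function of $[-E,E]$. Its convolution with a Lorentzian of half-width $\Gamma$ is

$$
f_\Gamma(\lambda)=\frac1\pi\Big[\arctan\frac{E-\lambda}{\Gamma}+\arctan\frac{E+\lambda}{\Gamma}\Big]. \tag{7}
$$

**Theorem 1 (arbitrary hopping).** *Let $\delta_i=B_{ii}-E_0+s_i\operatorname{Re}g_0$. Uniformly in $B\in\mathcal B_N$, one has $\langle I_N\rangle=2p_0NE\,(1+o(1))$ and*

$$
\operatorname{Var}\Big[I_N-\sum_i f_{\Gamma_i}(a_i+\delta_i)\Big]=o(NE). \tag{8}
$$

*The variable $(I_N-\langle I_N\rangle)/\sqrt{\operatorname{Var}I_N}$ converges in law to a standard Gaussian. With $\chi_T(\infty)=1$,*

$$
\boxed{\ \chi(E)=\frac1N\sum_{i=1}^N\chi_T\Big(\frac{E}{\Gamma_i}\Big)+o(1).\ } \tag{9}
$$

In Refs. [3–5] the cumulants are taken over $B$ as well. The next statement covers this convention.

**Theorem 2 (random hopping).** *Let $B$ be independent of $A$, with $\mathbb P(B\notin\mathcal B_N)=O(N^{-2})$. Suppose that $\operatorname{Var}\varphi(B)\le Kb^2/N$ for every real function $\varphi$ that is 1-Lipschitz in the Hilbert–Schmidt norm. Then the compressibility computed with both averages equals the mean of the right-hand side of Eq. (9).*

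**Corollary (Wishart hopping).** *Let $B=\kappa R^{1/2}WW^TR^{1/2}$. Here $W$ is an $N\times M$ standard Gaussian matrix, and $R=\mathrm{diag}(r_i)$ has $0\le r_i\le K$ and $\sum_ir_i=N$. Set $t=\kappa^2NM$ and $E_T=\pi p_0t$. If $Nt/\ln N\to\infty$ and $\kappa(N+M)\ln^3N\to0$, then for each $y>0$*

$$
\chi(yE_T)=\frac1N\sum_i\chi_T(y/r_i)+o(1). \tag{10}
$$

The WRP ensemble has $r_i=1$, $\kappa=\nu M^{-\gamma}$ and $M\propto N$. Equation (10) proves the prediction of Ref. [4] for all $1<\gamma<3/2$. It also gives $\chi_T$ for $M\sim N^\alpha$ with $0<\alpha<1$, in the range $1/\alpha<\gamma<1/\alpha+1/2$.

**Theorem 3 (universality class).** *Suppose that Eqs. (5) and (6) hold with $E=E_T$, and that the empirical distribution of the ratios $\Gamma_i/E_T$ converges to $\mu$. Then, for each $y>0$,*

$$
\chi(yE_T)\to\chi_\mu(y)=\int\chi_T(y/r)\,\mu(dr). \tag{11}
$$

*The function $\chi_\mu$ determines $\mu$. In particular, it equals $\chi_T$ up to a rescaling of $y$ if and only if $\mu$ is concentrated at a single positive value.*

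Our last result concerns the QREM with $n$ spins, for which $N=2^n$ and $B=\sqrt{t/n}\sum_{k=1}^n\sigma^x_k$. This matrix violates the norm condition in Eq. (6), and we treat smoothed windows only.

**Theorem 4 (QREM).** *Let $t\to0$ and $nt\to\infty$. Set $E_T=\pi p_0t$ and $E=yE_T$. For all fixed $y,\varepsilon>0$,*

$$
\frac{\operatorname{Var}\operatorname{Tr}f_{\varepsilon E_T}(H)}{\langle\operatorname{Tr}f_{\varepsilon E_T}(H)\rangle}\to\chi_T\Big(\frac{y}{1+\varepsilon}\Big). \tag{12}
$$

## 3. The cavity method

We absorb $B_{ii}-E_0$ into $a_i$. The window is then $[-E,E]$, and $B$ has zero diagonal and norm at most $2b$. The $a_i$ remain independent, with densities $p_i$ that are translates of $p_a$ by uniformly vanishing amounts. Their Stieltjes transforms $g_i(\omega)$ therefore tend to $g_0$, uniformly in $i$, as $N\to\infty$ and $\omega\to0$. Constants $c,C>0$ depend only on $p_a$ and $K$, and $N$ is taken large.

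### 3.1. Cavity equations and single-site averages

Let $G=(z-H)^{-1}$, with $\eta=\operatorname{Im}z>0$. Let $H^{(k)}$ be the matrix with site $k$ removed, and $G^{(k)}$ its resolvent, padded with zeros. Block inversion gives

$$
G=G^{(k)}+G_{kk}\,\phi_k\psi_k^\dagger,\qquad G_{kk}=\frac1{\omega_k-a_k},\qquad \omega_k=z-\Sigma_k, \tag{13}
$$

where

$$
\Sigma_k=(BG^{(k)}B)_{kk},\qquad \phi_k=e_k+G^{(k)}Be_k,\qquad \psi_k=e_k+G^{(k)\dagger}Be_k .
$$

None of these three quantities depends on $a_k$. They satisfy

$$
\eta_k\equiv\operatorname{Im}\omega_k=\eta\|\phi_k\|^2=\eta\|\psi_k\|^2\ge\eta,\qquad \psi_k^\dagger\phi_k=1-\Sigma_k'(z). \tag{14}
$$

We write $\langle\cdot\rangle_k$ for the average over $a_k$ alone, and $Q_k=1-\langle\cdot\rangle_k$. For fixed $\omega$ in the upper half-plane, Appendix B gives

$$
\Big\langle\frac1{|\omega-a_k|^2}\Big\rangle_k\le\frac{\pi\|p_a\|_\infty}{\operatorname{Im}\omega},\qquad
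\Big\langle\Big|Q_k\frac1{\omega-a_k}\Big|^2\Big\rangle_k\le\frac{C}{|\omega+\mathrm i|^2\operatorname{Im}\omega}, \tag{15}
$$

$$
\Big\langle\frac1{|\omega-a_k|}\Big\rangle_k\le\frac{C\ln(2+1/\operatorname{Im}\omega)}{|\omega+\mathrm i|},\qquad
\Big\langle\frac{|z-a_k|}{|\omega-a_k|}\Big\rangle_k\ge\frac{c}{|\omega+\mathrm i|}. \tag{16}
$$

The first bound says that $\langle|\operatorname{Im}G_{kk}|\rangle_k\le\pi\|p_a\|_\infty$. By Stieltjes inversion it yields Wegner's estimate [12] for any integrable function $h$:

$$
\langle|h(H)_{kk}|\rangle_k\le\|p_a\|_\infty\|h\|_1 . \tag{17}
$$

The $Q_k$ are commuting orthogonal projections in $L^2$. We use the Efron–Stein inequality [13], $\operatorname{Var}Z\le\sum_k\langle|Q_kZ|^2\rangle$. We also use, for random vectors or scalars $F_k$,

$$
\Big\langle\Big\|\sum_kQ_kF_k\Big\|^2\Big\rangle=\sum_{k,l}\big\langle(Q_lF_k)^\dagger\,Q_kF_l\big\rangle\le\sum_{k,l}\big\langle\|Q_lF_k\|^2\big\rangle . \tag{18}
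$$

The equality follows by commuting the projections, and the inequality is Cauchy–Schwarz. This is the product-space form of the standard divergence bound of Malliavin calculus [14].

**Lemma 1.** *For a deterministic vector $x$, set $u=Gx$, $v=(z-A)u=x+Bu$ and $\ell=\ln(2+1/\eta)$. Then*

$$
\langle|u_k|\rangle_k\le C\ell\,\langle|v_k|\rangle_k . \tag{19}
$$

*For any deterministic vectors or scalars $\xi_k$,*

$$
\Big\langle\Big\|\sum_k\xi_k\,Q_ku_k\Big\|^2\Big\rangle\le\frac C\eta\,\max_k\|\xi_k\|^2\,\langle\|v\|^2\rangle . \tag{20}
$$

*Proof.* By Eq. (13), $u_k=G_{kk}c_k$, where $c_k=\psi_k^\dagger x$ does not depend on $a_k$. The second bound in Eq. (16) gives

$$
|c_k|\le C|\omega_k+\mathrm i|\,\langle|v_k|\rangle_k, \tag{21}
$$

and the first then gives Eq. (19). Next, $Q_lu=(Q_lG_{ll})\,c_l\phi_l$. Equations (14), (15) and (21) imply

$$
\langle\|Q_lu\|^2\rangle_l\le\frac{C|c_l|^2}{\eta|\omega_l+\mathrm i|^2}\le\frac C\eta\langle|v_l|^2\rangle_l .
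$$

Equation (20) follows from Eq. (18) with $F_k=\xi_ku_k$. ∎

### 3.2. The self-energy

Cavity treatments usually dispose of the off-diagonal terms in $\Sigma_k$ by averaging over $B$. Lemma 1 lets the site energies perform this average.

**Proposition 1.** *Assume only that $\max_is_i\le KE$, $E\to0$ and $\|B\|\ln(1/E)\to0$. There is a constant $L$ such that, uniformly for $z=\mathrm i\eta$ with $LE\le\eta\le(L+1)E$ and for deterministic $x$,*

$$
\big\langle\big|x^\dagger Gx-g_0\|x\|^2\big|\big\rangle\le\frac{C\|x\|_\infty\|x\|}{\sqrt E}+o(1)\|x\|^2 . \tag{22}
$$

*Proof.* Split $u=\bar u+\tilde u$, with $\bar u_k=\langle u_k\rangle_k$ and $\tilde u_k=Q_ku_k$. Let $V^2=\langle\|v\|^2\rangle$, which is finite. In $v=x+B\tilde u+B\bar u$, apply Eq. (20) with $\xi_k=Be_k$ to the second term, and Eq. (19) to the third:

$$
V\le\|x\|+C\sqrt{E/\eta}\;V+C\ell\|B\|\,V .
$$

For $L$ large enough this gives $V\le2\|x\|$. By Eq. (19), every deterministic vector $x'$ then satisfies

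$$
\langle|x'^\dagger Gx|\rangle\le C\ell\,\|x'\|\,\|x\| . \tag{23}
$$

The hypotheses also hold for $H^{(k)}$, so $\langle|\Sigma_k|\rangle\le C\ell E$.

Since $x^\dagger v=\|x\|^2+(Bx)^\dagger u$, we have the identity

$$
x^\dagger Gx-g_0\|x\|^2=x^\dagger\tilde u+g_0(Bx)^\dagger u+x^\dagger(\bar u-g_0v). \tag{24}
$$

By Eq. (20), the first term contributes at most $C\|x\|_\infty\|x\|/\sqrt E$. By Eq. (23), the second contributes at most $C\ell\|B\|\|x\|^2=o(1)\|x\|^2$.

For the third term, $v_k=c_k+\Sigma_ku_k$ gives

$$
\bar u_k-g_0v_k=[g_k(\omega_k)-g_0]\,c_k-g_0\Sigma_ku_k .
$$

The event $|\Sigma_k|\le\sqrt E$ is independent of $a_k$. On it $\omega_k=o(1)$, and Eqs. (19) and (21) give $\langle|\bar u_k-g_0v_k|\rangle_k\le o(1)\langle|v_k|\rangle_k$. Its complement has probability at most $C\ell\sqrt E$, and there Eq. (19) gives the bound $C\ell\langle|v_k|\rangle_k$. Hence

$$
\langle|\bar u_k-g_0v_k|\rangle\le\big[o(1)+C\ell^{3/2}E^{1/4}\big]\langle|v_k|^2\rangle^{1/2}.
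$$

Summing against $|x_k|$ gives $o(1)\|x\|V$, which completes the proof. ∎

We apply Proposition 1 to $H^{(j)}$ with $x=Be_j$. If the entries of $B$ are $o(E)$, we obtain the golden rule

$$
\max_j\ \big\langle|\Sigma_j(\mathrm i\eta)-g_0s_j|\big\rangle=o(E),\qquad LE\le\eta\le(L+1)E . \tag{25}
$$

## 4. Level compressibility

### 4.1. Smoothed windows

For later use in the QREM, we work with a weaker form of Eq. (25):

$$
\frac1N\sum_j\big\langle\min\{|\Sigma_j(\mathrm i\eta)-g_0s_j|,1\}\big\rangle=o(E),\quad\text{uniformly for } LE\le\eta\le(L+1)E. \tag{26}
$$

**Proposition 2.** *Assume $\max_js_j\le KE$, $E\to0$ and Eq. (26). For every fixed $\varepsilon>0$, one has $\langle\operatorname{Tr}f_{\varepsilon E}(H)\rangle=2p_0NE(1+o(1))$ and*

$$
\operatorname{Var}\Big[\operatorname{Tr}f_{\varepsilon E}(H)-\sum_jf_{\varepsilon E+\Gamma_j}(a_j+s_j\operatorname{Re}g_0)\Big]=o(NE). \tag{27}
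$$

*Proof.* We first carry Eq. (26) over to the segment $S=[-E,E]+\mathrm i\varepsilon E$. The functions $\Phi_j(\zeta)=-\Sigma_j(E\zeta)/E$ are holomorphic in the upper half-plane and have nonnegative imaginary part. Such functions form a normal family. By the identity theorem, a sequence of them that converges in measure on $\mathrm i[L,L+1]$ to a finite constant converges to it locally uniformly, and its derivatives tend to zero.

The constants $g_0s_j/E$ are bounded. Hence for each $\delta>0$ there is $\delta'>0$ such that

$$
\int_L^{L+1}\min\{|\Phi_j(\mathrm i\tau)+g_0s_j/E|,1\}\,d\tau\le\delta'
$$

implies the event

$$
\Omega_j=\big\{\,|\Sigma_j-g_0s_j|\le\delta E\ \text{ and }\ |\Sigma_j'|\le\delta\ \text{ on }S\,\big\}.
$$

This event is independent of $a_j$. Equation (26) and Markov's inequality give $\sum_j\mathbb P(\Omega_j^c)=o(N)$.

For $z\in S$, let $Z(z)=\operatorname{Tr}G-\sum_j(z-g_0s_j-a_j)^{-1}$. By Eqs. (13) and (14), $Z$ depends on $a_j$ only through the additive term

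$$
Z_j=\frac{1-\Sigma_j'}{z-\Sigma_j-a_j}-\frac1{z-g_0s_j-a_j}.
$$

On $\Omega_j$, Eq. (15) gives $\langle|Z_j|^2\rangle_j\le C_\varepsilon\delta^2/E$. In general we have $|1-\Sigma_j'|\le\eta_j/\eta$ and $\langle\eta_j^2|G_{jj}|^2\rangle_j\le C\min\{\eta_j,1\}$. Harnack's inequality for the positive harmonic function $\eta_j(z)$ gives $\eta_j(z)\le C_\varepsilon\,\eta_j(\mathrm iLE)$. Thus, on $\Omega_j^c$,

$$
\langle|Z_j|^2\rangle_j\le\frac{C_\varepsilon}{E^2}\Big[E+\min\{|\Sigma_j(\mathrm iLE)-g_0s_j|,1\}\Big].
$$

The Efron–Stein inequality and Eq. (26) now yield $\operatorname{Var}Z\le C_\varepsilon[\delta^2+o(1)]N/E$. Since $\delta$ is arbitrary, $\operatorname{Var}Z=o(N/E)$ uniformly on $S$. The variable in Eq. (27) is $-\pi^{-1}\int_S\operatorname{Im}Z\,dz$, so its variance is $o(NE)$.

Finally, $\langle\operatorname{Tr}f_{\varepsilon E}(H)\rangle=-\pi^{-1}\sum_j\int_S\langle\operatorname{Im}g_j(\omega_j)\rangle\,dz$. The function $\operatorname{Im}g_j(\omega_j)$ is bounded, and on $\Omega_j$ it tends to $-\pi p_0$. This gives the mean. ∎

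### 4.2. A weighted Wegner estimate

Removing the smoothing requires information far below the Thouless energy, where we have no asymptotic formula for $\Sigma_j$. The following bounds suffice. We write $|G|=(G^\dagger G)^{1/2}$.

**Lemma 2.** *For $B\in\mathcal B_N$ and $N^{-2}\le\operatorname{Im}z\le1$,*

$$
\langle\operatorname{Tr}B|G|B\rangle\le CNE\ln^2N,\qquad \big\|\langle|G|\rangle\big\|\le CNE\ln^6N . \tag{28}
$$

*Proof.* Fix $\lambda=\operatorname{Re}z$. We have the operator inequality

$$
|G(\lambda+\mathrm i\eta)|\le2+5\int_\eta^1\big[-\operatorname{Im}G(\lambda+\mathrm i\eta')\big]\frac{d\eta'}{\eta'} . \tag{29}
$$

Indeed, consider an eigenvalue at distance $d$ from $\lambda+\mathrm i\eta$. If $d\ge1/2$ the first term suffices. Otherwise the range $d\le\eta'\le2d$ contributes at least $1/d$.

For a deterministic matrix or vector $X$, let $T(X)$ be the supremum of $\langle\operatorname{Tr}X^\dagger|G|X\rangle$ over $N^{-2}\le\eta\le1$. Apply Eq. (19) with $x=XX^\dagger e_k$ and sum over $k$:

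$$
\langle|\operatorname{Tr}X^\dagger GX|\rangle\le C\ln N\Big[\|X\|_{\rm HS}^2+\sum_k\langle|(BGXX^\dagger)_{kk}|\rangle\Big].
$$

Because $|x^\dagger Gx'|^2\le(x^\dagger|G|x)(x'^\dagger|G|x')$, the last sum is at most $\|X\|\sqrt{T(B)T(X)}$. Equation (29) then gives

$$
T(X)\le C\ln^2N\Big[\|X\|_{\rm HS}^2+\|X\|\sqrt{T(B)T(X)}\Big].
$$

For $X=B$, the last term can be absorbed on the left because $b\ln^2N\to0$. Since $\|B\|_{\rm HS}^2\le KNE$, the first bound follows. For a unit vector $X$ we obtain $T(X)\le C\ln^2N+CT(B)\ln^4N$, which gives the second. ∎

### 4.3. Sharp windows

Let $h=f_0-f_{\varepsilon E}$ with $0<\varepsilon\le1$, so that $I_N=\operatorname{Tr}f_{\varepsilon E}(H)+\operatorname{Tr}h(H)$. For $\lambda\ne\pm E$,

$$
h(\lambda)=\frac1\pi\int_0^{\varepsilon E}\operatorname{Re}\Big[\frac1{E+\mathrm i\eta-\lambda}-\frac1{-E+\mathrm i\eta-\lambda}\Big]d\eta . \tag{30}
$$

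By Eq. (17), $\pm E$ are almost surely not eigenvalues.

**Proposition 3.** *For $B\in\mathcal B_N$ and fixed $\varepsilon$,*

$$
\operatorname{Var}\operatorname{Tr}h(H)\le CN(\|h\|_1+\varepsilon E)+o(NE). \tag{31}
$$

The proof splits the trace into two parts. The first is controlled by combining Eq. (17) with interlacing, an idea taken from the proof of Minami's estimate by Combes, Germinet and Klein [15]. The second gives little weight to resonant sites, which makes it insensitive to any single $a_j$.

*Proof.* Fix a smooth function $q$ with $q(0)=1$, supported in a small interval on which every $p_i$ is Lipschitz and at least $p_0/2$. Define

$$
\vartheta_i(a)=\frac{p_i(0)\,q(a)}{p_i(a)},\qquad w_i(a)=\frac{|a|\,\mathbb 1_{|a|\le1}}{\langle|a_i|\,\mathbb 1_{|a_i|\le1}\rangle},
$$

with $\vartheta_i=0$ outside the support of $q$. Both $|1-\vartheta_i(a)|$ and $w_i(a)$ are at most $C\min\{|a|,1\}$. Write

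$$
F\equiv\operatorname{Tr}h(H)=\sum_iU_i+Y,\qquad U_i=\vartheta_i(a_i)h(H)_{ii}-w_i(a_i)\big\langle\vartheta_i(a_i)h(H)_{ii}\big\rangle_i .
$$

*The terms $U_i$.* By construction $\langle U_i\rangle_i=0$, and Eq. (17) gives $\langle|U_i|\rangle\le C\|h\|_1$. Removing a site changes the number of levels in any interval by at most one. As $f_{\varepsilon E}$ is an average of indicator functions of intervals, $|F-\operatorname{Tr}h(H^{(i)})|\le2$. Therefore

$$
|\operatorname{Cov}(U_i,F)|=\big|\big\langle U_i\,[F-\operatorname{Tr}h(H^{(i)})]\big\rangle\big|\le C\|h\|_1 .
$$

Together with $2\operatorname{Cov}(Y,F)\le\operatorname{Var}Y+\operatorname{Var}F$, this gives

$$
\operatorname{Var}F\le CN\|h\|_1+\operatorname{Var}Y . \tag{32}
$$

*A representation of $Y$.* Let $\hat q(\omega)=\int q(a)\,da/(\omega-a)$. By Eq. (30),

$$
Y=\frac1\pi\int_0^{\varepsilon E}\operatorname{Re}\big[\mathcal Y(E+\mathrm i\eta)-\mathcal Y(-E+\mathrm i\eta)\big]d\eta, \tag{33}
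$$

where

$$
\mathcal Y(z)=\sum_ik_i(a_i,\omega_i),\qquad k_i(a,\omega)=\frac{1-\vartheta_i(a)}{\omega-a}+w_i(a)\,p_i(0)\,\hat q(\omega).
$$

Since $q$ is smooth and compactly supported, $\hat q$ is bounded and $|\hat q'(\omega)|\le C/|\omega+\mathrm i|^2$ in the upper half-plane. So $\hat q$ is a Lipschitz function of $1/(\omega+\mathrm i)$, a variable that ranges over a disc. For $|a|\le1$ we also have $|\omega-a|\le3|\omega+\mathrm i|$. It follows that, for all real $a$,

$$
|k_i(a,\omega)-k_i(a,\tilde\omega)|\le C|a|\,\Big|\frac1{\omega-a}-\frac1{\tilde\omega-a}\Big| . \tag{34}
$$

In addition, Eq. (15) gives $\langle|k_i(a_i,\omega_i)|^2\rangle\le C/\eta$.

*The variance of $Y$.* Take $z=\pm E+\mathrm i\eta$ with $N^{-2}\le\eta\le\varepsilon E$. Replace $a_j$ by an independent copy, and mark the new quantities with a tilde. The term $i=j$ of $\mathcal Y$ changes by at most $C/\eta$ in mean square.

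For the other terms we use $G-\tilde G=(G_{jj}-\tilde G_{jj})\phi_j\psi_j^\dagger$. Since $(z-H)\phi_j$ is proportional to $e_j$, we have $a_i(\phi_j)_i=[(z-B)\phi_j]_i$ for $i\ne j$. By Eqs. (34) and (14), their total change is at most

$$
C|G_{jj}-\tilde G_{jj}|\;\|(z-B)\phi_j\|\,\|\psi_j\|\le C(b+E)\,|G_{jj}-\tilde G_{jj}|\,\frac{\eta_j}{\eta}.
$$

The Efron–Stein inequality and the second bound in Eq. (15) give

$$
\operatorname{Var}\mathcal Y(z)\le\frac{CN}\eta+\frac{C(b+E)^2}{\eta^2}\sum_j\Big\langle\frac{\eta_j}{|\omega_j+\mathrm i|^2}\Big\rangle . \tag{35}
$$

To bound the sum, note that $(z-a_j)G_{jj}\phi_j=(z-a_j)Ge_j=e_j+GBe_j$. Equations (14) and (16), the inequality $\eta G^\dagger G\le|G|$ and Lemma 2 imply

$$
\sum_j\Big\langle\frac{\eta_j}{|\omega_j+\mathrm i|^2}\Big\rangle\le C\eta\sum_j\big\langle\|e_j+GBe_j\|^2\big\rangle\le C\big[N\eta+\langle\operatorname{Tr}B|G|B\rangle\big]\le CNE\ln^2N .
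$$

For $\eta<N^{-2}$ we use instead $\langle|\mathcal Y|^2\rangle\le CN^2/\eta$. Minkowski's inequality in Eq. (33) now gives

$$
\sqrt{\operatorname{Var}Y}\le C+C\sqrt{\varepsilon NE}+C(b+E)\sqrt{NE}\,\ln^2N .
$$

By Eq. (6), the first and last terms are $o(\sqrt{NE})$. Inserting this in Eq. (32) proves the claim. ∎

### 4.4. Proof of Theorem 1

The variable in Eq. (8) is the sum of three terms: $\operatorname{Tr}h(H)$, the variable in Eq. (27), and

$$
\sum_j\big(f_{\varepsilon E+\Gamma_j}-f_{\Gamma_j}\big)(a_j+s_j\operatorname{Re}g_0).
$$

The summands here are independent, and each function is the convolution of $-h$ with a probability measure. The variance of this sum is thus at most $CN\|h\|_2^2\le CN\|h\|_1$. Appendix A shows that $\|h\|_1=4E[1-\chi_T(2/\varepsilon)]$. By Propositions 2 and 3, the variance in Eq. (8) is at most

$$
CNE\,[\,1-\chi_T(2/\varepsilon)+\varepsilon+o(1)\,].
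$$

Letting $N\to\infty$ and then $\varepsilon\to0$ proves Eq. (8). The mean follows in the same way, since $|\langle\operatorname{Tr}h(H)\rangle|\le CN\|h\|_1$.

The function $f_{\Gamma_j}$ takes values in $[0,1]$ and has integral $2E$, of which only $O(E^{3/2})$ lies outside $[-\sqrt E,\sqrt E]$. Using the continuity of $p_a$ at $0$ and Appendix A,

$$
\operatorname{Var}f_{\Gamma_j}(a_j+s_j\operatorname{Re}g_0)=p_0\|f_{\Gamma_j}\|_2^2+o(E)=2p_0E\,\chi_T(E/\Gamma_j)+o(E),
$$

uniformly in $j$. Summing over $j$ and using Eq. (8) gives Eq. (9).

Since $\Gamma_j\le CE$, the total variance is at least $cNE\to\infty$. The summands are bounded, so Lindeberg's theorem gives the Gaussian limit. All of this holds for any sequence $B\in\mathcal B_N$, hence uniformly. ∎

## 5. Random hopping matrices

### 5.1. Proof of Theorem 2

We use the decomposition

$$
\operatorname{Var}I_N=\langle\operatorname{Var}_AI_N\rangle_B+\operatorname{Var}_B\langle I_N\rangle_A .
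$$

Theorem 1 evaluates the first term and the mean, because the event $B\notin\mathcal B_N$ contributes only $O(1)$. It remains to show that the second term is $o(NE)$.

Let $\eta_*=N^{-2}$ and $m(B)=\langle\operatorname{Tr}f_{\eta_*}(H)\rangle_A$, with energies measured from $E_0$. Equation (17) and Appendix A give $|m(B)-\langle I_N\rangle_A|=O(\ln N/N)$. The gradient of $m$ with respect to $B$ is

$$
\nabla m=\frac1\pi\big\langle\operatorname{Im}G(E+\mathrm i\eta_*)-\operatorname{Im}G(-E+\mathrm i\eta_*)\big\rangle_A .
$$

Each matrix $-\langle\operatorname{Im}G\rangle_A$ is positive. Its trace is at most $CN$ by Eq. (15), and on $\mathcal B_N$ its norm is at most $CNE\ln^6N$ by Lemma 2. Hence $\|\nabla m\|_{\rm HS}^2\le CN^2E\ln^6N$ on $\mathcal B_N$.

As $\mathcal B_N$ is convex, $m$ is Lipschitz on it. Extend it to all Hermitian matrices with the same Lipschitz constant and with values in $[0,N]$. The extension differs from $\langle I_N\rangle_A$ by $O(1)$ in mean square. The hypothesis on $B$ gives

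$$
\operatorname{Var}_B\langle I_N\rangle_A\le Cb^2NE\ln^6N+O(1)=o(NE).\qquad ∎
$$

### 5.2. Wishart and invariant ensembles

We now prove the Corollary. Its assumptions imply $M=Nt/(\kappa N)^2\gg\ln N$. Let $W_i$ be the rows of $W$. Given $W_i$, the variables $\xi_{ij}=W_i\cdot W_j/\|W_i\|$ with $j\ne i$ are independent standard Gaussians. Standard Gaussian tail bounds [16, 17] show that, with probability $1-O(N^{-2})$ and for all $i\ne j$,

$$
\|W\|\le2(\sqrt N+\sqrt M),\qquad \|W_i\|^2=M(1+o(1)),
$$

$$
|\xi_{ij}|\le4\sqrt{\ln N},\qquad \sum_{j\ne i}r_j\xi_{ij}^2=N(1+o(1)).
$$

On this event,

$$
s_i=r_it\,(1+o(1)),\qquad |B_{ij}|\le Ct\sqrt{\frac{\ln N}{Nt}}=o(t),\qquad \|B\|\le b\equiv C\kappa(N+M).
$$

Since $t\le Cb^2$, Eqs. (5) and (6) hold with $E=yE_T$. For a 1-Lipschitz $\varphi$, the Gaussian Poincaré inequality $\operatorname{Var}\varphi\le\langle\|\nabla_W\varphi\|_{\rm HS}^2\rangle$ gives

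$$
\operatorname{Var}\varphi(B)\le C\kappa^2\langle\|W\|^2\rangle\le Cb^2/N .
$$

Theorem 2 then yields Eq. (10). ∎

The same reasoning covers $B=\sqrt t\,O\Lambda O^T$, with $O$ Haar distributed on $SO(N)$ and $\Lambda$ deterministic, $\|\Lambda\|\le K$, $\operatorname{Tr}\Lambda=0$, $\operatorname{Tr}\Lambda^2=N$. A 1-Lipschitz function of $O$ deviates from its mean by more than $u$ with probability at most $2e^{-cNu^2}$ [18]. Applying this to $B_{ij}$, $(B^2)_{ii}$ and $\varphi(B)$ verifies the hypotheses of Theorem 2, with $s_i=t(1+o(1))$. Thus $\chi(y\pi p_0t)\to\chi_T(y)$ for $\ln N/N\ll t\ll\ln^{-6}N$.

## 6. The limits of universality

### 6.1. Proof of Theorem 3

Equation (11) follows from Eq. (9), because $r\mapsto\chi_T(y/r)$ is bounded and continuous on $[0,\infty)$. By Eq. (1),

$$
\frac{d}{dy}\big[y\chi_\mu(y)\big]=\frac2\pi\int\arctan(y/r)\,\mu(dr)=\mathbb P(|r\xi|\le y),
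$$

where $r$ has law $\mu$ and $\xi$ is an independent standard Cauchy variable. So $\chi_\mu$ determines the law of the symmetric variable $r\xi$, and hence its characteristic function $\int e^{-r|\tau|}\mu(dr)$. This is the Laplace transform of $\mu$, which determines $\mu$. ∎

The deviation from $\chi_T$ has a definite sign. Suppose that $\int r^{-1}\mu(dr)$ is finite. Since $\chi_T$ is strictly concave, Jensen's inequality gives

$$
\chi_\mu(y)\le\chi_T\Big(y\int r^{-1}\mu(dr)\Big), \tag{36}
$$

with equality only for a point mass. The two sides have the same slope at $y=0$. A spread of widths therefore always slows the crossover to Poisson statistics.

### 6.2. Fractality is not sufficient

Take the direct sum of two independent WRP matrices with the same size and the same $\gamma\in(1,3/2)$, but different $\nu>0$. Its eigenvectors are WRP eigenvectors, so their fractal dimensions are unchanged. The estimates of Sec. 5.2 apply to this matrix, and $\mu$ has two atoms. Its compressibility differs from $\chi_T$ for every choice of $E_T$. The conjecture of Ref. [4] therefore needs the additional hypothesis of equal widths.

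The effect does not depend on the blocks being decoupled. Equation (10) produces $\chi_\mu$ in a fully connected Wishart model, for any $\mu$ of mean one with compact support in $(0,\infty)$. All widths are then of the same order, so the golden-rule estimate of Ref. [4] still gives the single dimension $D=3-2\gamma$.

### 6.3. Fractality is not necessary

Let $S_d$ be the Sylvester–Hadamard matrix of size $d$, a power of two dividing $N$. It is symmetric, has entries $\pm1$, and satisfies $S_d^2=d$. Let $B$ be the direct sum of $N/d$ copies of $\sqrt{t/d}\,S_d$. Then

$$
s_i=t(1-1/d),\qquad \max_{i\ne j}|B_{ij}|=\sqrt{t/d},\qquad \|B\|=\sqrt t .
$$

With $E_T=\pi p_0t$, Theorem 1 gives $\chi(yE_T)\to\chi_T(y)$ whenever $1/d\ll t\ll\ln^{-6}N$.

For $d=N$, this is a dense RP model with no randomness in the hopping. For $d\asymp\ln^8N$ and $t=\ln^{-7}N$, every eigenvector is supported on $O(\ln^8N)$ sites. The fractal dimension is then zero, and the scaling function is still $\chi_T$.

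The same family shows that $\beta=o(E)$ cannot be weakened to $\beta=O(E)$. Take $t=1/d\ll\ln^{-6}N$ and $E=yE_T$. The level counts $X$ of the blocks are independent integers, and $\langle X\rangle\le Cy$ by Eq. (17). Since $\operatorname{Var}X\ge\langle X\rangle-\langle X\rangle^2$, we get $\chi\ge1-Cy$. This is incompatible with $\chi_T(y)\simeq y/\pi$ at small $y$.

## 7. The quantum random energy model

To prove Theorem 4, it is enough to verify Eq. (26) with $s_j=t$. Proposition 2 and the variance computation of Sec. 4.4 then give Eq. (12).

Let $\tilde B$ be obtained from $B$ by setting to zero all eigenvalues of modulus above $t^{1/4}$. The eigenvalues of $B$ are distributed as $\sqrt{t/n}$ times a sum of $n$ independent signs. By Hoeffding's inequality,

$$
\operatorname{rank}(B-\tilde B)\le\varrho N,\qquad \varrho=2e^{-1/(2\sqrt t)} .
$$

Every function of $B$ commutes with the spin flips, and so has a constant diagonal. Since the spectrum is symmetric, $\tilde B$ has zero diagonal. Since $\operatorname{Tr}B^4\le3Nt^2$, the Cauchy–Schwarz inequality gives

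$$
\|(B-\tilde B)e_j\|^2=N^{-1}\operatorname{Tr}(B-\tilde B)^2\le\sqrt{3t^2\varrho}=o(t^2).
$$

Consequently $\tilde s_j=t+o(t)$, $|\tilde B_{ij}|\le\sqrt{t/n}+o(t)=o(t)$ and $\|\tilde B\|\ln(1/t)\to0$. Proposition 1 applies, and Eq. (25) holds for the self-energies $\tilde\Sigma_j$ of $A+\tilde B$.

At $z=\mathrm i\eta$ with $LE\le\eta\le(L+1)E$, the matrix $G-\tilde G$ has rank at most $\varrho N$ and norm at most $2/\eta$. Hence

$$
\sum_j|G_{jj}-\tilde G_{jj}|\le2\varrho N/\eta=o(Nt).
$$

If $|a_j|\le1$ and $|\tilde\omega_j|\le1$, Eq. (13) gives $\min\{|\Sigma_j-\tilde\Sigma_j|,1\}\le6|G_{jj}-\tilde G_{jj}|$. Both self-energies are independent of $a_j$, so

$$
\big\langle\min\{|\Sigma_j-\tilde\Sigma_j|,1\}\big\rangle\le C\big\langle|G_{jj}-\tilde G_{jj}|\big\rangle+\mathbb P(|\tilde\omega_j|>1).
$$

The last probability is $o(t)$ by Eq. (25) and Markov's inequality. Averaging over $j$ proves Eq. (26). ∎

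In the usual normalization, with Gaussian energies of variance $n/2$ and a transverse field $h_x$, one has $t=2h_x^2$. Theorem 4 then covers the band centre for $n^{-1/2}\ll h_x\ll1$, with $E_T=\sqrt{\pi n}\,h_x^2$. It concerns this weak-field limit only, and makes no statement about the intermediate phase simulated in Ref. [5].

## 8. Conclusions

For weak hopping with individually small matrix elements, the level compressibility at the Thouless scale depends on the hopping only through the distribution of the golden-rule widths, and it determines that distribution. The ensembles of Refs. [3–5] share the function $\chi_T$ because their widths are asymptotically equal. Randomness, rotational invariance and full connectivity of the hopping are not needed.

This matters for the interpretation of numerical data. Observing $\chi_T$ does not establish that eigenstates are fractal. Likewise, a slower crossover such as that of Ref. [5] does not by itself establish multifractality, since unequal widths already produce one by Eq. (36).

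Several questions remain open. Our results concern the variance and the Gaussian fluctuations of the level count, and do not prove the large-deviation function of Ref. [5]. They exclude Lévy hopping, whose largest elements violate Eq. (6), as well as correlated site energies. For the QREM, the passage from smoothed to sharp windows would require a version of Proposition 3 without the condition on $\|B\|$.

## Appendix A. Scaling function of the level compressibility

Let $P_\Gamma(\lambda)=\Gamma/[\pi(\lambda^2+\Gamma^2)]$. Then $f_\Gamma=f_0*P_\Gamma$ and $P_\Gamma*P_{\Gamma'}=P_{\Gamma+\Gamma'}$. Therefore

$$
\|f_\Gamma\|_2^2=\int_{-E}^Ef_{2\Gamma}(\lambda)\,d\lambda=2\int_0^{2E}(2E-u)P_{2\Gamma}(u)\,du ,
$$

and the last integral gives

$$
\|f_\Gamma\|_2^2=\frac{4E}\pi\arctan\frac E\Gamma-\frac{2\Gamma}\pi\ln\Big(1+\frac{E^2}{\Gamma^2}\Big)=2E\,\chi_T(E/\Gamma).
$$

The function $f_0-f_\eta$ has zero integral, is positive on $[-E,E]$, and is negative outside. Hence

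$$
\|f_0-f_\eta\|_1=2\int_{-E}^E(1-f_\eta)\,d\lambda=4E\,[1-\chi_T(2E/\eta)].
$$

For $\eta\le E$, this is $O(\eta\ln(2+E/\eta))$.

## Appendix B. Details of the single-site averages

The translated densities obey $p_k(a)|a+\mathrm i|^2\le C$.

The first bound in Eq. (15) follows from $\int da/|\omega-a|^2=\pi/\operatorname{Im}\omega$. For the second, a variance is at most the mean square distance from any constant, and

$$
\Big\langle\Big|\frac1{\omega-a_k}-\frac1{\omega+\mathrm i}\Big|^2\Big\rangle_k=\frac1{|\omega+\mathrm i|^2}\int\frac{p_k(a)|a+\mathrm i|^2}{|\omega-a|^2}\,da\le\frac{C}{|\omega+\mathrm i|^2\operatorname{Im}\omega}.
$$

For the first bound in Eq. (16), the triangle inequality gives

$$
\Big\langle\frac{|\omega+\mathrm i|}{|\omega-a_k|}\Big\rangle_k\le1+C\int\frac{da}{|a+\mathrm i|\,|\omega-a|}.
$$

The range $|a-\operatorname{Re}\omega|\le1$ contributes at most $C\ln(2+1/\operatorname{Im}\omega)$. The rest is bounded by the Cauchy–Schwarz inequality.

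For the second bound in Eq. (16), restrict the average to $|a_k|\le1$, where $|\omega-a_k|\le3|\omega+\mathrm i|$. This range has probability at least $c$, and $p_k$ is bounded. Hence $\langle|z-a_k|\,\mathbb 1_{|a_k|\le1}\rangle_k$ is bounded below by a positive constant, uniformly in $z$.
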